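\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\calq{\mathcal{Q}}
\def\calc{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}:}

\begin{document}

\title{Characterizing the US Army's Branching Mechanism:\\ A Short Proof via Cadet Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenberg, Pathak and S\"onmez show that five axioms single out the multi-price cumulative offer mechanism, which the US Army adopted to assign cadets to branches. We give a short proof of their theorem for any number of prices and any price responsiveness policies. The proof rests on one fact: every cadet weakly prefers the outcome of the mechanism to any allocation that satisfies three of the axioms. Strategy-proofness and uniqueness both follow by truncating a single cadet's preferences. No result from the literature is used.
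\end{abstract}

\section{Introduction}

Suppose that positions are awarded by priority, and that an applicant can raise her priority for some of them by paying more. Which mechanism should be used? For the US Army, where the applicants are cadets and the price is a term of service, \citet{gps} (henceforth GPS) answer this question with a characterization. Their main theorem states that the \textit{multi-price cumulative offer (MPCO) mechanism} is the only direct mechanism that satisfies individual rationality, non-wastefulness, no priority reversal, enforcement of the price responsiveness policy, and strategy-proofness.\footnote{All references to the numbering and wording of GPS are to the arXiv version of March 2023.}

\subsection{One Lemma for Both Directions of the Characterization}

The proof in GPS has two demanding parts, and it treats them with unrelated tools. Strategy-proofness is imported from the theory of slot-specific priorities of \citet{ks}. Uniqueness depends on a lemma that compares two arbitrary allocations, each satisfying the first four axioms.

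This paper replaces both with one elementary lemma. Call an allocation \textit{fair} if it is individually rational, has no priority reversal, and enforces the price responsiveness policy. A fair allocation may be wasteful. We show that the MPCO procedure never rejects a contract that belongs to a fair allocation, because at the first such rejection the fair allocation would have to exceed one of the two quotas of the branch. Hence the MPCO outcome is the best fair allocation for every cadet. Strategy-proofness and uniqueness then take two short paragraphs each.

\subsection{Organization of the Paper}

Section \ref{sec:model} recalls the model and the axioms, and settles one point where the wording of an axiom matters. Section \ref{sec:mpco} states the theorem and discusses earlier work. Section \ref{sec:conclusion} concludes. The complete proof is in Appendix \ref{app:proof}. Appendix \ref{app:cap} gives an example on the point of wording.

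\section{Model}\label{sec:model}

The model is that of GPS. There are finite sets $I$ of \textbf{cadets}, $B$ of \textbf{branches}, and $T=\{t^0,\ldots,t^h\}$ of \textbf{prices}, where $t^0<\cdots<t^h$. The price $t^0$ is the \textbf{base price}, and the others are \textbf{increased prices}. Branch $b$ has $q_b=q^0_b+q^f_b$ positions: $q^0_b\geq 0$ \textbf{base-price} positions and $q^f_b\geq 0$ \textbf{flexible-price} positions.

\subsection{Preferences, Priorities and Price Responsiveness Policies}

The preferences $\succ_i$ of cadet $i$ are a linear order on $(B\times T)\cup\{\emptyset\}$ such that $(b,t)\succ_i(b,t')$ whenever $t<t'$. Write $\calq$ for the set of these orders and $\succeq_i$ for weak preference. A pair ranked above $\emptyset$ is \textbf{acceptable}.

Branch $b$ has a \textbf{baseline priority order} $\pi_b$, which is a linear order on $I$. It also has a \textbf{price responsiveness policy} $\omega_b$, which is a linear order on $I\times T$ such that
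\[
(i,t)\;\omega_b\;(j,t)\iff i\;\pi_b\;j,
\qquad\mbox{and}\qquad
t<t'\implies (i,t')\;\omega_b\;(i,t).
\]

\subsection{Contracts, Allocations and Mechanisms}

A \textbf{contract} is a triple $(i,b,t)\in I\times B\times T$, which cadet $i$ evaluates as she does the pair $(b,t)$. For a set of contracts $X$, let $X_b$ be the set of its contracts with branch $b$. The set $X$ is an \textbf{allocation} if it has at most one contract for each cadet, and each $X_b$ has at most $q_b$ contracts, of which at most $q^f_b$ have an increased price. The \textbf{assignment} $X_i$ of cadet $i$ is $(b,t)$ if $(i,b,t)\in X$. It is $\emptyset$ if she has no contract in $X$, in which case she is \textbf{unmatched}. A \textbf{direct mechanism} $\varphi$ selects an allocation $\varphi(\succ)$ for each profile $\succ\,\in\calq^{|I|}$, and $\varphi_i(\succ)$ is the resulting assignment of cadet $i$.

\subsection{Desiderata for Allocations and Mechanisms}

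\begin{definition}
An allocation $X$ satisfies \textbf{individual rationality} if $X_i\succeq_i\emptyset$ for every cadet $i$.
\end{definition}

\begin{definition}
An allocation $X$ satisfies \textbf{non-wastefulness} if $\emptyset\succ_i(b,t^0)$ whenever $X_i=\emptyset$ and $|X_b|<q_b$.
\end{definition}

\begin{definition}
An allocation $X$ satisfies \textbf{no priority reversal} if $i\;\pi_b\;j$ whenever $X_i=(b,t)\succ_j X_j$.
\end{definition}

\begin{definition}\label{def:enforce}
Let $X$ be an allocation, and let $i\neq j$ be cadets with
\[
X_i=(b,t),\qquad (b,t')\succ_j X_j,\qquad\mbox{and}\qquad (j,t')\;\omega_b\;(i,t).
\]
Cadet $j$ has a \textbf{legitimate claim} for
\begin{enumerate}
\item a \textbf{price-reduced version} of $X_i$ if $t'<t$, and
\item a \textbf{price-elevated version} of $X_i$ if $t'>t$ and it is feasible to replace $(i,b,t)$ with $(j,b,t')$. That is, either $t\neq t^0$ or $X_b$ has fewer than $q^f_b$ increased-price contracts.
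\end{enumerate}
The allocation $X$ satisfies \textbf{enforcement of the price responsiveness policy} if there is no legitimate claim of either kind.
\end{definition}

Feasibility of the replacement is the condition that GPS state in their introduction, explain in a footnote after their Definition 5, and use in the proof of their Lemma 1. The display in their Definition 5 omits the alternative $t\neq t^0$. The omission makes no difference with two prices, as in the Army's application. With more prices the alternative is needed for the theorem to be true, as Appendix \ref{app:cap} shows.

A direct mechanism satisfies any of these four axioms if its outcome does at every profile.

\begin{definition}
A direct mechanism $\varphi$ is \textbf{strategy-proof} if $\varphi_i(\succ)\succeq_i\varphi_i(\succ'_i,\succ_{-i})$ for every profile $\succ$, cadet $i$, and $\succ'_i\,\in\calq$.
\end{definition}

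\section{The MPCO Mechanism and Its Characterization}\label{sec:mpco}

\subsection{The Mechanism and the Main Result}

\begin{quote}
\textbf{Multi-Price Choice Rule} $\calc^{MP}_b$. Given a set $A$ of contracts with branch $b$:

\textbf{Base-price positions.} Choose the $q^0_b$ base-price contracts in $A$ whose cadets rank highest under $\pi_b$, or all base-price contracts if there are fewer.

\textbf{Flexible-price positions.} For each cadet not yet chosen, keep only her $\omega_b$-highest contract in $A$. Choose the $q^f_b$ of these contracts that rank highest under $\omega_b$, or all of them if there are fewer.
\end{quote}

\begin{quote}
\textbf{Multi-Price Cumulative Offer Procedure.} Fix an order of the cadets. At each step, take the first cadet who has no contract on hold and has an acceptable contract that has not yet been rejected. She offers her most preferred such contract to its branch $b$. Branch $b$ applies $\calc^{MP}_b$ to the set of all contracts ever offered to it, holds those that are chosen, and rejects the rest. The procedure ends when no cadet can make an offer.
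\end{quote}

The \textbf{MPCO mechanism} $\phi^{MPCO}$ selects the contracts on hold at the end. The proof below includes the fact that they form an allocation.

\begin{theorem}[GPS, Theorem 1]\label{thm:main}
For any baseline priority orders $(\pi_b)_{b\in B}$ and price responsiveness policies $(\omega_b)_{b\in B}$, the mechanism $\phi^{MPCO}$ satisfies
\begin{enumerate}
\item individual rationality,
\item non-wastefulness,
\item no priority reversal,
\item enforcement of the price responsiveness policy, and
\item strategy-proofness,
\end{enumerate}
and no other direct mechanism satisfies all five.
\end{theorem}

\subsection{Related Literature and the Sources of the Argument}

Theorem \ref{thm:main} first appeared for two prices in \citet{gps21}. The closest earlier work is the proof for many prices in GPS. We dispense with its appeal to \citet{ks}, whose theorem rests on an embedding into an auxiliary market of agents and slots. We also dispense with its Lemma 1, the comparison of two arbitrary allocations, which runs through twelve numbered relations. We keep its choice of a counterexample with the fewest acceptable contracts, a device due to \citet{hk17}.

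The other techniques are classical as well. The argument from the first rejection is that of \citet{gs}. For a single price, \citet{bs} show that deferred acceptance is best among all fair allocations, wasteful or not, and \citet{kk} study student-optimal fair matchings under general constraints. For two prices and the policy that always favors the higher price, \citet{ss} obtain a cadet-optimal \textit{stable} allocation, building on \citet{hk10}. Our derivation of strategy-proofness from optimality adapts that of \citet{hm}, with a direct count in place of their rural hospitals theorem. The preference changes involved are monotonic transformations in the sense of \citet{km}; see \citet{hk26} for their role in cumulative offer mechanisms. The use of truncations to prove uniqueness goes back at least to \citet{ab}. Finally, the fact that rejections are final along the procedure is an instance of the observable substitutability of \citet{hkw}. It reflects the ascending-price view of cadet-branch matching in \citet{jag} and \citet{sch}.

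Several general theorems identify the cumulative offer or deferred acceptance mechanism as the only stable and strategy-proof mechanism \citep{hkw,de}. They do not apply directly here. The first four axioms do not imply stability, since non-wastefulness protects only unmatched cadets. The method of \citet{diy} for lifting axioms from choice rules to mechanisms leads to the stronger form of non-wastefulness, and it requires path independence, which $\calc^{MP}_b$ lacks. What this paper adds is that cadet optimality holds over the whole class of fair allocations, that it can be read directly from the two quotas, and that it is enough for both directions of Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

The proof separates the roles of the five axioms. Three of them define a class of allocations with a member that is best for every cadet, and the MPCO procedure finds that member. In particular, its outcome does not depend on the order of the cadets. The remaining two axioms force a mechanism to select this member. For that purpose strategy-proofness is used only against truncations, so the theorem remains true if it is weakened to the requirement that no cadet gain by truncating her preferences.

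\newpage
\appendix

\section{Proof of the Characterization Result}\label{app:proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}}: Write $\phi$ for $\phi^{MPCO}$. A contract $(j,b,t')$ \textbf{outranks} a contract $(i,b,t)$ if $(j,t')\;\omega_b\;(i,t)$. It is \textbf{desired} at an allocation $Y$ if $(b,t')\succ_j Y_j$. Call $Y$ \textbf{fair} if it is individually rational and, for every branch $b$,
\begin{equation}\tag{F}\label{F}
\left.\begin{array}{l}
x \mbox{ is desired at } Y, \mbox{ and}\\
x \mbox{ outranks } y\in Y_b
\end{array}\right\}
\implies
\left\{\begin{array}{l}
x \mbox{ has an increased price, } y \mbox{ has the base price,}\\
\mbox{and } Y_b \mbox{ has } q^f_b \mbox{ increased-price contracts.}
\end{array}\right.
\end{equation}

Condition \eqref{F} is the conjunction of the third and fourth axioms. Indeed, contracts $x$ and $y$ as on the left belong to different cadets, since a cadet prefers lower prices while $\omega_b$ favors her higher ones. They amount to a priority reversal if their prices are equal, and to a price-reduced claim if $x$ is cheaper. If $x$ is more expensive, they amount to a price-elevated claim exactly when the right side fails.

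A cadet makes an offer only when none of her contracts is on hold. She therefore offers her acceptable contracts in order of preference, each at most once, and the procedure ends.

\begin{lemma}\label{lem:reject}
Suppose branch $b$ rejects a contract $y$. From that step on, $b$ holds $q_b$ contracts, $y$ is not among them, and at each step either
\begin{itemize}
\item[(a)] all of them outrank $y$, or
\item[(b)] $y$ has an increased price, and $q^f_b$ of them have an increased price and outrank $y$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:reject}}: A cadet's offers to $b$ start at the base price and rise. Call the latest one her \textit{bid}. The base-price positions go to the $q^0_b$ applicants who rank highest under $\pi_b$. The other applicants form the \textit{pool}, and the flexible-price positions go to the $q^f_b$ best bids in the pool. Over time, nobody leaves the pool and no bid falls in rank.

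When $y$ is first rejected, it is its cadet's bid. She is in the pool, because her base-price offer has been rejected by then. Hence at least $q^f_b$ bids in the pool outrank $y$, and this stays true. So from then on the flexible-price positions are filled with contracts that outrank $y$. The base-price positions are filled too, by cadets outside the pool, with contracts that outrank the base-price contract of everyone in the pool. Thus (a) holds if $y$ or some contract in a flexible-price position has the base price, and (b) holds otherwise.\hfill$\diamondsuit$

\medskip
Fix a profile $\succ$ and let $X=\phi(\succ)$. Rejections are final by Lemma \ref{lem:reject}, so only a cadet's latest offer can be on hold. Since the choice rule respects both quotas, $X$ is an allocation.

\step{Individual rationality} Only acceptable contracts are offered.

\step{Non-wastefulness} Every contract desired at $X$ has been offered and rejected. By Lemma \ref{lem:reject},
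\begin{equation}\tag{N}\label{N}
\mbox{some contract with branch } b \mbox{ is desired at } X \quad\implies\quad |X_b|=q_b.
\end{equation}
This implies non-wastefulness.

\step{No priority reversal and enforcement of the price responsiveness policy} Suppose $x$ is desired at $X$ and outranks $y\in X_b$. Apply Lemma \ref{lem:reject} to the rejected contract $x$ at the last step. Case (a) fails, so $x$ has an increased price and is outranked by $q^f_b$ increased-price contracts in $X_b$. As $y$ is not one of these, it has the base price. This is \eqref{F}, so $X$ is fair.

\begin{lemma}\label{lem:best}
If $Y$ is fair at $\succ$, then $\phi_i(\succ)\succeq_i Y_i$ for every cadet $i$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{lem:best}}: It suffices to show that no contract in $Y$ is ever rejected. Otherwise, take the first step at which one is, say $y\in Y_b$, and let $H$ be the set held by $b$ after that step. Every $x\in H\setminus Y$ is desired at $Y$. Indeed, $x$ is acceptable, and if its cadet had a better contract in $Y$, that contract would have been rejected before she offered $x$. Now apply Lemma \ref{lem:reject} to $y$.

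In case (a), the set $H\setminus Y$ is nonempty, because $|H|=q_b$ and $y\in Y_b\setminus H$. By \eqref{F}, all its contracts have an increased price, $y$ has the base price, and $Y_b$ has $q^f_b$ increased-price contracts. In addition to these, $Y_b$ then contains $y$ and all base-price contracts in $H$, of which there are at least $q^0_b$. So $|Y_b|>q_b$, which is impossible.

In case (b), by \eqref{F} no contract that outranks $y$ is desired at $Y$. So $Y_b$ contains the $q^f_b$ increased-price contracts in $H$ along with the increased-price contract $y$, which is also impossible.\hfill$\diamondsuit$

\medskip
In the rest of the proof only one cadet $i$ changes her preferences, and we suppress those of the others. The \textbf{truncation} of $\succ_i$ at an acceptable pair moves $\emptyset$ up to the place just below that pair, and it lies in $\calq$. Preferences enter \eqref{F} only through the set of desired contracts. Hence, when preferences change,
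\begin{equation}\tag{M}\label{M}
\begin{array}{c}
\mbox{a fair allocation remains fair, provided that it remains individually rational}\\
\mbox{and no new contract becomes desired at it.}
\end{array}
\end{equation}

\step{Strategy-proofness} Suppose $Y=\phi(\succ'_i)$ and $Y_i\succ_i\phi_i(\succ_i)$. Then $Y_i$ is a pair $(b,t)$ that is acceptable under $\succ_i$. Let $\succ^1_i$ be the truncation of $\succ_i$ at $(b,t)$, and let $Z=\phi(\succ^1_i)$. If $i$ were matched under $Z$, we would have $Z_i\succeq_i(b,t)\succ_i\phi_i(\succ_i)$, and $Z$ would be fair at $\succ_i$ by \eqref{M}, contrary to Lemma \ref{lem:best}. So $Z_i=\emptyset$.

Choose $\succ^2_i\,\in\calq$ whose acceptable pairs are exactly the pairs $(b,s)$ with $s\leq t$. These are all acceptable under $\succ^1_i$, and all at least as good as $Y_i$ under $\succ'_i$. By \eqref{M}, both $Y$ and $Z$ are fair at $\succ^2_i$. Let $W=\phi(\succ^2_i)$. Lemma \ref{lem:best} applied to $Y$ shows that $i$ is matched under $W$. Applied to $Z$, it gives $W_j\succeq_j Z_j$ for all $j\neq i$. Hence $|W|>|Z|$, and every contract in $W\setminus Z$ is desired at $Z$ under $\succ^1_i$. So some branch $c$ has $|Z_c|<|W_c|\leq q_c$, and a contract in $W_c\setminus Z$ contradicts \eqref{N} for $Z$.

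\step{Uniqueness} Suppose $\varphi\neq\phi$ satisfies the five axioms. Among the profiles where the two mechanisms differ, let $\succ$ have the fewest acceptable contracts, and let $X=\phi(\succ)$ and $Y=\varphi(\succ)$. If $Y\subset X$, take $(i,b,t)\in X\setminus Y$. Under $Y$, cadet $i$ is unmatched and branch $b$ has a vacancy, although $(b,t^0)\succeq_i(b,t)\succ_i\emptyset$. This contradicts non-wastefulness.

So some cadet $i$ has a contract in $Y\setminus X$. Since $Y$ is fair, Lemma \ref{lem:best} gives $X_i\succ_i Y_i\succ_i\emptyset$. Let $\succ'_i$ be the truncation of $\succ_i$ at $X_i$. It has fewer acceptable contracts, so $\varphi$ and $\phi$ agree at $\succ'_i$. By \eqref{M}, $X$ is still fair at $\succ'_i$. Lemma \ref{lem:best} now gives
\[
\varphi_i(\succ'_i)=\phi_i(\succ'_i)\;\succeq_i\;X_i\;\succ_i\;Y_i=\varphi_i(\succ_i),
\]
which contradicts the strategy-proofness of $\varphi$.\qed

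\section{The Feasibility Condition for Price-Elevated Claims}\label{app:cap}

Suppose that the alternative $t\neq t^0$ is dropped from Definition \ref{def:enforce}, so that no price-elevated claim is recognized once a branch has $q^f_b$ increased-price contracts. The axiom becomes weaker, so the MPCO mechanism still satisfies it. With three prices, however, uniqueness fails.

\begin{example}
There is one branch $b$ with $q_b=q^f_b=1$, there are two cadets with $i\;\pi_b\;j$, and $T=\{t^0,t^1,t^2\}$. The policy $\omega_b$ always favors the higher price. Let $\psi$ ignore the price $t^2$ and run the MPCO mechanism with the prices $t^0$ and $t^1$.

By Theorem \ref{thm:main} for two prices, $\psi$ satisfies the other four axioms and admits no legitimate claim at $t^0$ or $t^1$. A claim at $t^2$ against a contract at $t^0$ would yield a claim at $t^1$, so there is none. A claim at $t^2$ against a contract at $t^1$ is not recognized by the weaker axiom. Hence $\psi$ satisfies that axiom too. Yet when both cadets find all three prices acceptable, cadet $i$ receives $(b,t^1)$ under $\psi$ and $(b,t^2)$ under $\phi^{MPCO}$.\hfill$\blacksquare$
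\end{example}

\end{document}
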